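\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\d{{\rm d}}
\def\M{\mathsf{M}}
\def\oM{\overline{\mathsf{M}}}
\def\pf{\noindent\textbf{Proof:} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Supercritical Superprocesses: Explicit Seneta--Heyde Norming under Geometric Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a supercritical superprocess whose mean semigroup has a bounded continuous positive eigenfunction $\phi_0$ and a corresponding eigenmeasure $\nu$. Assume that, from each starting point, the $\phi_0$-transform of this semigroup converges exponentially fast in total variation. No uniformity in the starting point is required. We construct an explicit function $\gamma_t$ such that $\gamma_t\la f,X_t\ra\to\la f,\nu\ra W$ almost surely for all $\nu$-a.e.\ continuous $f$ with $f/\phi_0$ bounded, where $W$ is finite and non-degenerate. The $L\log L$ condition is not assumed. This removes discrete spectrum, intrinsic ultracontractivity and the extinction hypothesis from a theorem of Ren, Song and Zhang, and answers a question of theirs. The exponential rate cannot be relaxed: for every subexponential rate we give a superprocess with that rate of ergodicity for which no norming exists, even for convergence in distribution.
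\end{abstract}

\section{Introduction}

Consider a Galton--Watson process $\{Z_k,k\ge0\}$ with $Z_0=1$ and $1<EZ_1<\infty$. By the Kesten--Stigum theorem, $Z_k/EZ_k$ has a non-zero limit exactly when $E(Z_1\log^+Z_1)<\infty$. Without this condition the process still grows at a deterministic rate. Seneta \cite{Sen} found constants $c_k$ for which $c_kZ_k$ has a non-trivial limit law, and Heyde \cite{Hey} showed that the convergence is almost sure. Normings of this kind were later obtained for continuous state branching processes by Grey \cite{Grey}, for finitely many types by Hoppe \cite{Hop}, and for branching diffusions by Hering \cite{Her}. For age-dependent processes and branching random walks, see \cite{Schuh,Cohn,BK}.

For superprocesses, the Seneta--Heyde problem was solved by Ren, Song and Zhang \cite{RSZ} under three restrictions. The semigroup of the spatial motion has to be Hilbert--Schmidt, so that the spectrum is discrete. It has to be intrinsically ultracontractive. Finally, the probability of extinction by some fixed time has to be bounded away from zero. In \cite[Section 7]{RSZ} they ask for weaker conditions, and especially for a result without discrete spectrum.

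Strong laws without intrinsic ultracontractivity are available in \cite{CRSZ,EKW,CRY,PY} for superprocesses, and in the recent papers \cite{BBC,AD} for particle systems. All of these normalize by the mean, so a condition at least of $L\log L$ type is needed for the limit to be non-zero. When this condition fails, \cite{RSZ} is to our knowledge still the most general result for superprocesses. Here we remove all three restrictions, compute the norming function, and show that the rate in our ergodicity assumption is the weakest possible.

\subsection{Superprocesses and assumptions}

Let $E$ be a locally compact separable metric space and let $\xi=\{\xi_t,\Pi_x\}$ be a Hunt process on $E$ with Borel semigroup. Its lifetime may be finite, and functions vanish at the cemetery. We write $\la f,\mu\ra$ or $\mu(f)$ for integrals, $f\mu$ for the measure $f(x)\mu(\d x)$, and $\|\mu\|=|\mu|(E)$ for the total variation norm. The branching mechanism is
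$$
\varphi(x,y)=-\alpha(x)y+\beta(x)y^2+\int_{(0,\infty)}(e^{-y\theta}-1+y\theta)\,n(x,\d\theta),
$$
where $\alpha$ and $\beta\ge0$ are bounded Borel functions and the kernel $n$ satisfies
\begin{equation}\label{ncond}
\sup_{x\in E}\int_{(0,\infty)}(\theta\wedge\theta^2)\,n(x,\d\theta)<\infty .
\end{equation}
Put $\chi(x,y)=\varphi(x,y)+\alpha(x)y$, which is non-negative and non-decreasing in $y$, and
$$
T_tf(x)=\Pi_x\Big[e^{\int_0^t\alpha(\xi_s)\d s}f(\xi_t)\Big].
$$
Let $X=\{X_t,\mathcal G_t,\P_\mu\}$ be a right continuous realization of the $(\xi,\varphi)$-superprocess in the space $\mathcal M_F(E)$ of finite measures with the weak topology; see \cite[Chapter 5]{Li}. For bounded Borel $f\ge0$ we have $\P_\mu\la f,X_t\ra=\la T_tf,\mu\ra$ and
\begin{equation}\label{cum}
\P_\mu e^{-\la f,X_t\ra}=e^{-\la V_tf,\mu\ra},\qquad
V_tf+\int_0^tT_s[\chi(\cdot,V_{t-s}f)]\,\d s=T_tf .
\end{equation}
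We extend $V_t$ to $[0,\infty]$-valued functions by monotone limits.

\begin{assumption}\label{A1}
There are $\lambda_0>0$, a bounded continuous function $\phi_0>0$ and a measure $\nu$ on $E$ such that $\nu(\phi_0)=1$, $T_t\phi_0=e^{\lambda_0t}\phi_0$ and $\nu T_t=e^{\lambda_0t}\nu$ for all $t\ge0$. The function $\beta+n(\cdot,(0,\infty))$ is not $\nu$-a.e.\ zero.
\end{assumption}

Under Assumption \ref{A1},
$$
Q_tf:=e^{-\lambda_0t}\phi_0^{-1}T_t(\phi_0f)
$$
is a conservative Markov semigroup with invariant probability $\pi:=\phi_0\nu$. It is the semigroup of the right continuous process $\{\xi_t,\widetilde\Pi_x\}$, where up to time $t$ the law $\widetilde\Pi_x$ has density $e^{\int_0^t(\alpha(\xi_s)-\lambda_0)\d s}\phi_0(\xi_t)/\phi_0(x)$ with respect to $\Pi_x$. For nonzero $\mu\in\mathcal M_F(E)$ put $\widehat\mu=\phi_0\mu/\mu(\phi_0)$. Let $\mathcal M_e$ be the set of those $\mu$ for which
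$$
\|\widehat\mu Q_t-\pi\|=O(e^{-ct})\quad\mbox{as }t\to\infty,\quad\mbox{for some }c=c(\mu)>0 .
$$

\begin{assumption}\label{A2}
$\delta_x\in\mathcal M_e$ for every $x\in E$.
\end{assumption}

Both the rate and the constant in Assumption \ref{A2} may depend on $x$ in an arbitrary way, and no transition density is required.

\subsection{Main results}

For $a\ge\|\phi_0\|_\infty$ define
$$
\kappa_a(x)=\int_{\{\theta\phi_0(x)>a\}}\theta\,n(x,\d\theta),\qquad
Q^a_tf(x)=\widetilde\Pi_x\Big[e^{-\int_0^t\kappa_a(\xi_s)\d s}f(\xi_t)\Big],
$$
and
$$
\lambda(a)=\lambda_0+\limsup_{t\to\infty}\frac1t\log\pi Q^a_t1 .
$$
Thus $\lambda(a)$ is the Malthusian parameter that remains when all jumps of $\la\phi_0,X\ra$ larger than $a$ are discarded. It is non-decreasing in $a$, and Jensen's inequality gives
\begin{equation}\label{jensen}
\lambda_0-\pi(\kappa_a)\le\lambda(a)\le\lambda_0 .
\end{equation}
By \eqref{ncond}, $\kappa_a\downarrow0$ boundedly and pointwise as $a\to\infty$, so $\lambda(a)\uparrow\lambda_0$. Fix $a_0\ge\|\phi_0\|_\infty$ with $\lambda(a_0)>0$, and define $N_t$ and $\gamma_t$ by
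\begin{equation}\label{gamma}
\int_{a_0}^{N_t}\frac{\d a}{a\,\lambda(a)}=t,\qquad\gamma_t=\frac1{N_t}.
\end{equation}
Then
\begin{equation}\label{gamma2}
\gamma_t=a_0^{-1}\exp\Big\{-\int_0^t\lambda(N_s)\,\d s\Big\},\qquad
\lim_{t\to\infty}\frac{\gamma_t}{\gamma_{t+s}}=e^{\lambda_0s}\quad(s\ge0).
\end{equation}
Put $W:=\limsup_{t\to\infty}\gamma_t\la\phi_0,X_t\ra$.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $\mu\in\mathcal M_e$.
\begin{description}
\item[(i)] $\P_\mu$-almost surely, $W<\infty$ and
$$
\lim_{t\to\infty}\gamma_t\la f,X_t\ra=\la f,\nu\ra W
$$
simultaneously for all $\nu$-a.e.\ continuous Borel functions $f$ with $f/\phi_0$ bounded. In particular, $\gamma_t\la\phi_0,X_t\ra\to W$.
\item[(ii)] $\P_\mu(W\wedge e^{\lambda_0t})\sim e^{\lambda_0t}\gamma_t\la\phi_0,\mu\ra$ as $t\to\infty$.
\item[(iii)] $W$ is not $\P_\mu$-a.s.\ constant. Among the Borel functions $u:E\to[0,\infty]$ with $\nu(u)>0$ and $V_tu=u$ for all $t$, there is a smallest one, $w$. It is strictly positive, and
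$$
\P_\mu(W=0)=e^{-\la w,\mu\ra}<1 .
$$
\item[(iv)] If $\lim_{a\to\infty}\sup_x\int_a^\infty\theta\,n(x,\d\theta)=0$, then the events $\{W=0\}$ and $\{\la\phi_0,X_t\ra\to0\}$ agree $\P_\mu$-a.s.
\end{description}
\end{theorem}

Theorem \ref{main} contains \cite[Theorem 1.1]{RSZ}. Indeed, in the setting of that paper our assumptions hold, and by \cite[(2.1)]{RSZ} every nonzero finite measure belongs to $\mathcal M_e$. There $v(x)=-\log\P_{\delta_x}(X\mbox{ dies out})$ is a positive fixed point of $V_t$, so $0<w\le v$. Since $0$ and $v$ are the only fixed points below $v$ \cite[Lemma 5.1]{RSZ}, we get $w=v$.

Even in that setting the theorem gives more. The norming in \cite{RSZ} comes from backward iterates of $V_t$, whose existence is shown by compactness, while \eqref{gamma} is a formula in terms of linear data. Part (i) also gives \cite[Theorems 6.8 and 6.10]{RSZ} without the Feller, diffusion and uniform integrability hypotheses made there.

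The formula for $\gamma_t$ yields a Kesten--Stigum criterion. Let $M_\infty$ be the limit of the martingale $e^{-\lambda_0t}\la\phi_0,X_t\ra$.

\begin{theorem}\label{KS}
Under Assumptions \ref{A1} and \ref{A2}, for each $\mu\in\mathcal M_e$ these statements are equivalent:
\begin{description}
\item[(1)] $\P_\mu(M_\infty>0)>0$;
\item[(2)] $\P_\mu M_\infty=\la\phi_0,\mu\ra$;
\item[(3)] $\P_\mu W<\infty$;
\item[(4)] $\int_{a_0}^\infty(\lambda_0-\lambda(a))\,a^{-1}\d a<\infty$.
\end{description}
\end{theorem}

By \eqref{jensen}, the usual $L\log L$ condition $\int_{a_0}^\infty\pi(\kappa_a)a^{-1}\d a<\infty$ implies (4). For Galton--Watson processes with countably many types, a necessary and sufficient condition of a different form is due to Andr\'e and Duchamps \cite{AD}.

Our last result says that no slower rate can replace the exponential one in Assumption \ref{A2}.

\begin{theorem}\label{sharp}
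Let $\rho:[0,\infty)\to(0,1]$ be non-increasing with $t^{-1}\log\rho(t)\to0$. There is a superprocess on a countable set $E$, with reversible spatial motion, which satisfies Assumption \ref{A1} with $\phi_0\equiv1$ and has the following properties.
\begin{description}
\item[(i)] $\|\delta_xQ_t-\pi\|=O(\rho(t))$ for every $x\in E$.
\item[(ii)] If $\gamma^*_t>0$ is deterministic and $\gamma^*_t\la\phi_0,X_t\ra$ converges in distribution to a finite limit under every $\P_{\delta_x}$, then all these limits are zero.
\end{description}
\end{theorem}

Neither of the next two examples is covered by \cite{RSZ}.

\begin{example}\rm
Let $\xi$ be a Brownian motion or an isotropic stable process in $\R^d$, and let $\alpha(x)\to\alpha_\infty$ as $|x|\to\infty$. The generator of $T_t$ in $L^2(\R^d)$ has essential spectrum $(-\infty,\alpha_\infty]$. Suppose that the top $\lambda_0$ of its spectrum exceeds $\alpha_\infty\vee0$. Then $\lambda_0$ is a simple isolated eigenvalue with a bounded continuous eigenfunction $\phi_0>0$, $\|\phi_0\|_2=1$, and we take $\nu(\d x)=\phi_0(x)\d x$. Since $T_1$ is bounded from $L^2$ to $L^\infty$, the spectral gap gives $\|e^{-\lambda_0t}T_tf-\nu(f)\phi_0\|_\infty\le Ce^{-ct}$ whenever $|f|\le\phi_0$. So Theorem \ref{main} applies to every nonzero finite $\mu$ and to all non-trivial $\beta$ and $n$.
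\end{example}

\begin{example}\rm
Let $\xi$ be an ergodic Ornstein--Uhlenbeck process and let $\alpha\equiv\lambda_0>0$. Then $\phi_0\equiv1$, and $\mathcal M_e$ contains every nonzero finite measure with a finite first moment. Take $n(x,\d\theta)=c(x)\theta^{-2}(\log\theta)^{-2}1_{\{\theta>2\}}\d\theta$ with $c$ bounded and positive, so that the $L\log L$ condition fails. By \eqref{second} below, $\lambda(a)=\lambda_0-\pi(c)/\log a+O((\log a)^{-2})$. Inserting this in \eqref{gamma} gives
$$
\gamma_t\sim{\rm const}\cdot t^{\pi(c)/\lambda_0}e^{-\lambda_0t}.
$$
\end{example}

The proof does not use backward iterates, but it builds on several known ideas. Truncating the offspring at the size of the population, and using truncated means as norming constants for a single type, are classical; see Asmussen and Hering \cite{AH76,AH}. The splitting of the jumps of $X$ at level $1/\gamma_t$ is used in \cite[Section 6]{RSZ}, once $\gamma_t$ is known. Lemma \ref{weight} is a variant of the link between geometric ergodicity and exponential moments of hitting times \cite{NT,MT}. Proposition \ref{adi} follows the pattern of Levinson's theorem on linear systems with coefficients of bounded variation \cite{Lev}. What makes these ideas work together here is that the truncated mean kernels are monotone in the truncation level, and that the normalized mean measures are all dominated by one finite measure. This replaces intrinsic ultracontractivity.

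Section 2 treats a fixed truncation level and Section 3 a moving one. Almost sure convergence is established in Section 4. Theorems \ref{main} and \ref{KS} are proved in Section 5, and Theorem \ref{sharp} in Section 6. The letter $C$ denotes finite constants that may differ from line to line.

\section{Some estimates}

In Sections 2--5, Assumptions \ref{A1} and \ref{A2} are in force and $\mu_0\in\mathcal M_e$ is fixed. The auxiliary objects below depend on $\mu_0$, but $\gamma_t$ and $W$ do not. Let $\bar\pi$ be the kernel $\bar\pi(x,\cdot)=\pi$, and put $\varepsilon=1/20$.

\begin{lemma}\label{weight}
There are an integer $\ell\ge1$, a number $a_1\ge a_0$, a Borel function $U:E\to[1,\infty]$ and a kernel $H$ such that:
\begin{description}
\item[(a)] every kernel $K$ with $Q^{a_1}_\ell\le K\le Q_\ell$ satisfies $|K-\bar\pi|\le H$;
\item[(b)] $HU\le\varepsilon U$, $HU^2\le\varepsilon U^2$ and $\pi(U^2)\le2$;
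\item[(c)] $\widehat\mu_0Q_t(U^2)<\infty$ for all $t\ge0$.
\end{description}
\end{lemma}

\pf Let $z=10^4$ and $\eta=z^{-4}$. Given $\ell$, call a probability measure $m$ \emph{good} if $\|mQ_{i\ell}-\pi\|\le\eta^i$ for all $i\ge1$. The measure $\widehat\mu_0$, and each $\delta_x$, is good for all large $\ell$. So we can fix $\ell$ such that $\widehat\mu_0$ is good and the Borel set $\{x:\delta_x\mbox{ is good}\}$ has $\pi$-measure larger than $1-\eta$. Then $\pi$ and all $\widehat\mu_0Q_t$ are good.

Write $S=Q_\ell$ and $R=S-\bar\pi$, so that $R^i=S^i-\bar\pi$. Since $(S-Q^a_\ell)1\downarrow0$ pointwise, there is $a_1\ge a_0$ such that
$$
B=\{x:\delta_x\mbox{ is good and }(S-Q_\ell^{a_1})1(x)\le\eta\}
$$
has $\pi(B)\ge1-\eta$. Put $H=|R|+(S-Q^{a_1}_\ell)$. Then (a) holds, $H\le2S+\bar\pi$, and $H1\le2\eta$ on $B$.

Let $J$ be multiplication by $1_{B^c}$. The kernel $(RJ)^k=(R-R1_B)^k$ is a sum of $2^k$ terms $\pm R^{i_1}1_BR^{i_2}1_B\cdots R^{i_l}$, possibly followed by $1_B$, with $i_1+\dots+i_l=k$. Hence $\|m(RJ)^k\|\le(2\eta)^k$ for good $m$. As $\pi JR=-\pi1_BR$, we also have $\|\pi J(RJ)^k\|\le(2\eta)^k$ for $k\ge1$, while $\|\pi J\|\le\eta$.

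Let $m$ be good and put $y_k=m(SJ)^k1\ge0$. Expanding $(RJ+\bar\pi J)^k$ according to the last factor $\bar\pi J$ gives
$$
y_k=m(RJ)^k1+\sum_{i=0}^{k-1}y_i\,\pi J(RJ)^{k-1-i}1 .
$$
Since $\sum_{k\ge1}(2\eta z)^k\le3\eta z$, every partial sum $\Sigma$ of $\sum_kz^ky_k$ satisfies $\Sigma\le1+3\eta z+4\eta z^2\Sigma$. Therefore $\Sigma\le1+1/z$.

Now define $F=\sum_{k\ge0}z^k(JS)^k1$. Then $F=1+zJSF$ and $SF=\sum_kz^k(SJ)^k1$. So for good $m$,
$$
mSF\le1+1/z,\qquad m(F)\le2+z .
$$
In particular $\pi(F)=\pi SF\le1+1/z$. On $B^c$ we have $F\ge z$ and $SF\le F/z$, so $HF\le2SF+\pi(F)\le4F/z$. On $B$ we have $F=1$ and
$$
HF\le H1+2S(F-1)+\pi(F-1)\le2\eta+3/z\le4/z .
$$
Take $U=F^{1/2}$. By the Cauchy--Schwarz inequality, $HU\le(H1\cdot HF)^{1/2}\le(12/z)^{1/2}U\le\varepsilon U$. This proves (b) and (c).
\qed

We keep the notation $S=Q_\ell$, and write $\mathcal K$ for the class of kernels in (a). For signed measures put $\|m\|_U=|m|(U)$. Then
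\begin{equation}\label{contr}
\|mK-m(1)\pi\|_U\le\varepsilon\|m\|_U,\qquad K\in\mathcal K .
\end{equation}
Let $G=\sum_{i\ge0}(2H)^i$. By (b) and $S\le\bar\pi+H$,
\begin{equation}\label{G}
GU^p\le2U^p,\qquad SU^p\le3U^p,\qquad p=1,2 .
\end{equation}
In the next lemma we allow $a=\infty$, with $Q^\infty=Q$, $\lambda(\infty)=\lambda_0$ and $\pi^\infty=\pi$.

\begin{lemma}\label{frozen}
For $a\ge a_1$ there is a probability measure $\pi^a$ with $\pi^a(U)\le3$, $\pi^a\le2\pi G$ and
$$
\pi^aQ^a_\ell=r(a)\pi^a,\qquad r(a):=e^{-\ell(\lambda_0-\lambda(a))}\ge1/2 .
$$
For $a_1\le a\le a'\le\infty$,
\begin{equation}\label{lip}
\|\pi^{a'}-\pi^a\|_U\le C\,\pi G(Q^{a'}_\ell-Q^a_\ell)U .
\end{equation}
Moreover, for $a_1\le a<\infty$,
\begin{equation}\label{second}
0\le\lambda(a)-\lambda_0+\pi(\kappa_a)\le C\|\kappa_a\|_\infty^2 .
\end{equation}
\end{lemma}

\pf The set $\mathcal P$ of probability measures $m$ with $m(U)\le3$ is complete for $\|\cdot\|_U$. For $m\in\mathcal P$ and $K\in\mathcal K$, \eqref{contr} gives $mK1\ge1-3\varepsilon$ and $mKU\le2+3\varepsilon$. So $\Gamma_Km:=mK/(mK1)$ belongs to $\mathcal P$. For a second pair $m',K'$ put $\zeta=m'K'-mK$. Then $\Gamma_{K'}m'-\Gamma_Km=(\zeta-\zeta(1)\Gamma_Km)/(m'K'1)$, and by \eqref{contr},
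\begin{equation}\label{Gam}
\|\Gamma_{K'}m'-\Gamma_Km\|_U\le8\|\zeta\|_U\le\tfrac25\|m'-m\|_U+8\|m(K'-K)\|_U .
\end{equation}
In particular $\Gamma_K$ is a contraction. Take $K=Q^a_\ell$, let $\pi^a$ be the fixed point, and put $r=\pi^aK1\ge1/2$. Since $\pi K^k1=\prod_{i<k}(\Gamma_K^i\pi)K1$, we have $(\pi K^k1)^{1/k}\to r$. As $\pi Q^a_t1$ is monotone in $t$, it follows that $r=r(a)$.

Iterating $\pi^a\le2\pi+2\pi^aH$ gives $\pi^a\le2\pi G$, because $\pi^a(2H)^kU\to0$. Now \eqref{lip} follows from \eqref{Gam} with $m=\pi^a$, $m'=\pi^{a'}$ and $K'=Q_\ell^{a'}$.

Finally, let $D=S-Q^a_\ell$ and $\kappa=\|\kappa_a\|_\infty$. Then $D\le\ell\kappa S$, so $\|\pi^a-\pi\|\le C\kappa$ by \eqref{lip}. Hence
$$
1-r(a)=\pi^aD1=\pi D1+O(\kappa^2)=\ell\pi(\kappa_a)+O(\kappa^2).
$$
By \eqref{jensen}, $1-r(a)=\ell(\lambda_0-\lambda(a))+O(\kappa^2)$, and \eqref{second} follows.
\qed

\section{The mean evolution with a moving truncation}

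For $0\le s\le t$ define
$$
K_{s,t}f(x)=\widetilde\Pi_x\Big[\exp\Big\{\int_s^t\big(\lambda_0-\lambda(N_u)-\kappa_{N_u}(\xi_{u-s})\big)\d u\Big\}f(\xi_{t-s})\Big].
$$
Then $K_{r,s}K_{s,t}=K_{r,t}$. Also, for $u\ge0$ and bounded $f$,
\begin{equation}\label{Kbasic}
K_{s,s+u}\le e^{\lambda_0u}Q_u,\qquad\lim_{s\to\infty}K_{s,s+u}f=Q_uf\ \mbox{ pointwise}.
\end{equation}
Put $t_k=k\ell$.

\begin{proposition}\label{adi}
There are $j_0$ and $C$ such that the following statements hold for all $j\ge j_0$ and all measures $m\ge0$ with $m(U)<\infty$.
\begin{description}
\item[(a)] $mK_{t_j,t_k}\le mG+Cm(U)\pi G$ and $K_{t_j,t_k}U\le CU$ for all $k\ge j$.
\item[(b)] On $\{U<\infty\}$ the limit $h_j=\lim_{k}K_{t_j,t_k}1$ exists and is at most $CU$. Moreover $\lim_{j\to\infty}m(h_j)=m(1)$.
\item[(c)] If $f_k$ are Borel functions with $\|f_k\|_\infty\le1$, there are numbers $c_k$, not depending on $j$, such that $c_k-\pi(f_k)\to0$ and
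$$
\sum_{k\ge j}|K_{t_j,t_k}f_k-c_kh_j|\le CU\quad\mbox{on }\{U<\infty\}.
$$
\end{description}
\end{proposition}

\pf Choose $j_0$ with $N_{t_{j_0}}\ge a_1$. For $k\ge j_0$ let $S_k,\pi_k,r_k$ stand for $Q^a_\ell,\pi^a,r(a)$ at $a=N_{t_k}$. By monotonicity in the truncation level, we can write
$$
K_{t_k,t_{k+1}}=\bar r_k^{\,-1}K_k,\qquad\mbox{where } S_k\le K_k\le S_{k+1}\mbox{ and } r_k\le\bar r_k\le r_{k+1}.
$$
Lemma \ref{frozen} then gives
$$
d_k:=\|\pi_kK_{t_k,t_{k+1}}-\pi_{k+1}\|_U\le C\pi G(S_{k+1}-S_k)U+6(r_{k+1}-r_k).
$$
The right side telescopes and $\pi GSU<\infty$, so $\sum_kd_k<\infty$. By \eqref{lip} and dominated convergence, $\|\pi_k-\pi\|_U\to0$.

For $k\ge j$ write
$$
m_k:=mK_{t_j,t_k}=y_k\pi_k+e_k,\qquad y_k=m_k(1),\quad e_k(1)=0 .
$$
By \eqref{contr}, $m_{k+1}=y_k\pi_{k+1}+\zeta_k$ with $\|\zeta_k\|_U\le d_ky_k+2\varepsilon\|e_k\|_U$. Since $y_{k+1}=y_k+\zeta_k(1)$ and $e_{k+1}=\zeta_k-\zeta_k(1)\pi_{k+1}$, we get
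\begin{equation}\label{rec}
|y_{k+1}-y_k|\le d_ky_k+\tfrac1{10}\|e_k\|_U,\qquad
\|e_{k+1}\|_U\le4d_ky_k+\tfrac25\|e_k\|_U .
\end{equation}
So $y_k+\|e_k\|_U$ is at most $5m(U)$ for $k=j$, and grows by a factor at most $1+5d_k$ in step $k$. It is therefore bounded by $Cm(U)$. Putting this back into \eqref{rec}, we find for all $i\ge0$ that
\begin{equation}\label{tail}
\sum_{k\ge j+i}\big(\|e_k\|_U+|y_{k+1}-y_k|\big)\le Cm(U)\Big[(2/5)^i+\sum_{k\ge j}d_k\Big].
\end{equation}

For (a), iterate $m_{k+1}\le2y_k\pi+2m_kH$ and use \eqref{G}.

By \eqref{tail}, $y_k$ converges. Taking $m=\delta_x$ shows that $h_j$ exists and that $h_j\le CU$. By dominated convergence, $m(h_j)=\lim_ky_k$, and $h_j=K_{t_j,t_k}h_k$ on $\{U<\infty\}$. So $|m(h_j)-y_{j+i}|$ is bounded by the right side of \eqref{tail}. For fixed $i$, \eqref{Kbasic} gives $y_{j+i}=mK_{t_j,t_{j+i}}1\to m(1)$ as $j\to\infty$. Letting $j\to\infty$ and then $i\to\infty$ proves (b).

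From (b) and $\|\pi_k-\pi\|_U\to0$ we get $\pi_k(h_k)\to1$. Increase $j_0$ so that $\pi_k(h_k)\ge1/2$ for $k\ge j_0$, and put $c_k=\pi_k(f_k)/\pi_k(h_k)$. Then $|c_k|\le2$ and $c_k-\pi(f_k)\to0$. With $m=\delta_x$,
$$
|K_{t_j,t_k}f_k(x)-c_kh_j(x)|=|m_k(f_k-c_kh_k)|=|e_k(f_k-c_kh_k)|\le C\|e_k\|_U ,
$$
and (c) follows from \eqref{tail}.
\qed

\section{Strong convergence}

\subsection{Martingale measures and large jumps}

We use the following representation, which holds for every $\mu\in\mathcal M_F(E)$; see \cite{Fit}, and also \cite[Section 2.1]{LRS} and \cite[Section 6.1]{RSZ}. The jumps of $X$ have the form $\theta\delta_x$, and their counting measure $\mathcal N(\d s,\d x,\d\theta)$ has compensator $\widehat{\mathcal N}=\d s\,X_s(\d x)\,n(x,\d\theta)$. There is a continuous orthogonal martingale measure $\M^c$ with intensity $2\beta(x)X_s(\d x)\d s$ such that, with
$$
\M(\d s,\d x)=\M^c(\d s,\d x)+\int_{(0,\infty)}\theta\,(\mathcal N-\widehat{\mathcal N})(\d s,\d x,\d\theta),
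$$
we have for each $t\ge0$ and each bounded Borel $g$,
\begin{equation}\label{rep}
\la g,X_t\ra=\la T_tg,\mu\ra+\int_0^t\!\!\int_ET_{t-s}g(x)\,\M(\d s,\d x),\qquad\P_\mu\mbox{-a.s.}
\end{equation}

Let $a:[0,\infty)\to[\|\phi_0\|_\infty,\infty)$ be a Borel function. Call a jump $\theta\delta_x$ at time $s$ \emph{large} if $\theta\phi_0(x)>a(s)$. Large jumps have $\theta>1$, so there are finitely many in each bounded time interval. Let $\tau>0$ be the time of the first one. Define $\oM$ in the same way as $\M$, but with $\theta$ restricted to $\theta\phi_0(x)\le a(s)$. By \eqref{ncond}, integrals of bounded functions against $\M$ and $\oM$ are martingales. Put
$$
\overline T_{s,t}g(x)=\Pi_x\Big[e^{\int_s^t(\alpha-\kappa_{a(u)})(\xi_{u-s})\d u}g(\xi_{t-s})\Big].
$$
The next lemma does not use Assumption \ref{A2}.

\begin{lemma}\label{trunc}
For bounded Borel $g$ and $t\ge0$, a.s.\ on $\{\tau>t\}$,
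\begin{equation}\label{rep2}
\la g,X_t\ra=\la\overline T_{0,t}g,\mu\ra+\int_0^t\!\!\int_E\overline T_{s,t}g\,\d\oM .
\end{equation}
For Borel $g\ge0$, we have $\P_\mu[\la g,X_t\ra;\tau>t]\le\la\overline T_{0,t}g,\mu\ra$.
\end{lemma}

\pf Put $g_s=\overline T_{s,t}g$. The Feynman--Kac formula gives $g_s=T_{t-s}g-\int_s^tT_{r-s}(\kappa_{a(r)}g_r)\d r$. Apply \eqref{rep} to $g$ at time $t$ and to $\kappa_{a(r)}g_r$ at time $r$, and integrate in $r$. This yields
$$
\la g,X_t\ra-\int_0^t\la\kappa_{a(r)}g_r,X_r\ra\d r=\la g_0,\mu\ra+\int_0^t\!\!\int_Eg_s\,\d\M .
$$
The integrands are bounded, so the interchange of integrals is justified by the stochastic Fubini theorem \cite[Theorem 2.6]{Wal} for $\M^c$ and the jumps with $\theta\le1$, and by the ordinary one for the other jumps. On $\{\tau>t\}$ the large jumps contribute only through their compensator, so $\int_0^t\!\int_E g_s\,\d(\M-\oM)=-\int_0^t\la\kappa_{a(s)}g_s,X_s\ra\d s$. This proves \eqref{rep2}.

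For the second claim we may take $g\ge0$ bounded. Consider the c\`adl\`ag martingale $A_r=\la g_0,\mu\ra+\int_0^r\!\int_E g_s\,\d\oM$, $r\le t$. By \eqref{rep2}, almost surely $A_r=\la g_r,X_r\ra\ge0$ for all rational $r<\tau\wedge t$. Since $A$ does not jump at $\tau$, we get $A_\tau\ge0$ on $\{\tau\le t\}$. Hence $A_{t\wedge\tau}\ge\la g,X_t\ra1_{\{\tau>t\}}$, and optional stopping finishes the proof.
\qed

For the rest of this section, $\mu\in\mathcal M_F(E)$ is any measure such that
\begin{equation}\label{init}
m:=\phi_0\mu\quad\mbox{satisfies}\quad m(U^2)<\infty .
\end{equation}
By Lemma \ref{weight}(c), this includes $\mu_0$. Fix $j\ge j_0$, take $a(s)=N_{t_j+s}$, and shift the clock so that the process starts at time $t_j$. That is, for $t\ge t_j$ put
$$
Y_t=\gamma_t\phi_0X_{t-t_j},\qquad\tau_j=t_j+\tau,
$$
and for deterministic functions $F_s(x)$, $s\ge t_j$, put
$$
I_t(F)=\int_0^{(t-t_j)\wedge\tau}\!\!\int_E\gamma_{t_j+s}\,\phi_0(x)F_{t_j+s}(x)\,\oM(\d s,\d x).
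$$
By \eqref{gamma2}, $\gamma_t\overline T_{s-t_j,t-t_j}(\phi_0f)=\gamma_s\phi_0K_{s,t}f$. So Lemma \ref{trunc} gives, for $t_j\le r\le t$ and bounded $f$,
\begin{equation}\label{rep3}
Y_t(f)=Y_r(K_{r,t}f)+I_t(K_{\cdot,t}f)-I_r(K_{\cdot,t}f)\quad\mbox{a.s.\ on }\{\tau_j>t\},
\end{equation}
and for $f\ge0$,
\begin{equation}\label{mean}
\P_\mu[Y_t(f);\tau_j>t]\le\gamma_{t_j}\,mK_{t_j,t}f .
\end{equation}

One function controls both the variance of the small jumps and the rate of the large ones:
$$
b_s(x)=2\beta(x)\phi_0(x)\gamma_s+\int_{(0,\infty)}\theta\min\Big\{\gamma_s\theta\phi_0(x),\frac1{\gamma_s\theta\phi_0(x)}\Big\}\,n(x,\d\theta).
$$
On $(t_j,\infty)\times E$ define a measure $\Lambda_j$ and a function $\Theta\ge1$ by
$$
\Lambda_j(\d s,\d x)=\gamma_{t_j}b_s(x)\,(mK_{t_j,s})(\d x)\,\d s,\qquad
\Theta_s=Q_{t_{k+1}-s}U^2\quad(t_k<s\le t_{k+1}).
$$

\begin{lemma}\label{var}
We have $\Lambda_j(\Theta)\le C\gamma_{t_j}m(U^2)$ with $C$ independent of $j$ and $\mu$, and $\Lambda_j(\Theta)=o(\gamma_{t_j})$ as $j\to\infty$. Moreover $\P_\mu(\tau_j<\infty)\le\Lambda_j(1)$. If $\Lambda_j(F^2)<\infty$, in particular if $F$ is bounded, then $I_t(F)$ is a martingale that converges a.s.\ and in $L^2$, and
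$$
\P_\mu I_\infty(F)^2\le\Lambda_j(F^2).
$$
\end{lemma}

\pf The predictable quadratic variation of $I(F)$ is at most $\int_{t_j}^{\tau_j}Y_s(b_sF_s^2)\d s$. The compensator of the number of large jumps up to $\tau_j$ is at most $\int_{t_j}^{\tau_j}Y_s(b_s)\d s$. Taking expectations with \eqref{mean} gives the bounds $\Lambda_j(F^2)$ and $\Lambda_j(1)$.

It remains to estimate $\Lambda_j(\Theta)$. For $u\in[0,\ell]$, the sequence $y_k=\gamma_{t_k+u}\theta\phi_0(x)$ satisfies $y_0\le\theta$ and $y_{k+1}\le e^{-\lambda(a_0)\ell}y_k$. Hence $\sum_k\min\{y_k,1/y_k\}\le C(1\wedge\theta)$, and by \eqref{ncond},
\begin{equation}\label{bsum}
\sup_{x\in E,\,u\in[0,\ell]}\ \sum_{k\ge0}b_{t_k+u}(x)<\infty .
\end{equation}
Let $\sigma=mG+m(U)\pi G$, which does not depend on $j$. By Proposition \ref{adi}(a) and \eqref{Kbasic}, $mK_{t_j,t_k+u}\le C\sigma Q_u$ for $k\ge j$. Therefore
$$
\Lambda_j(\Theta)\le C\gamma_{t_j}\sum_{k\ge j}\omega_k,\qquad
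\omega_k:=\int_0^\ell\sigma Q_u\big(b_{t_k+u}\,Q_{\ell-u}U^2\big)\,\d u .
$$
By \eqref{bsum} and \eqref{G}, $\sum_{k\ge0}\omega_k\le C\sigma SU^2\le Cm(U^2)$. Both estimates follow.
\qed

The set $\{\Theta=\infty\}$ is $\Lambda_j$-null, so it can be ignored in the integrals $I(F)$. For $t_k<s\le t_{k+1}$, \eqref{Kbasic} and Jensen's inequality give
\begin{equation}\label{KU}
(K_{s,t_{k+1}}U)^2\le C\Theta_s .
\end{equation}
For such $s$ put $\bar h_s=K_{s,t_{k+1}}h_{k+1}$. Then $\bar h^2\le C\Theta$, and we may define
$$
W_j:=\gamma_{t_j}m(h_j)+I_\infty(\bar h).
$$
By Proposition \ref{adi}(b) and Lemma \ref{var}, as $j\to\infty$,
\begin{equation}\label{Wj}
\P_\mu W_j=\gamma_{t_j}\big(\mu(\phi_0)+o(1)\big),\qquad
\P_\mu W_j^2+\P_\mu(\tau_j<\infty)=o(\gamma_{t_j}).
\end{equation}

\subsection{Discrete times}

\begin{proposition}\label{disc}
For every bounded Borel $f$ and every $u\in[0,\ell]$,
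$$
\lim_{k\to\infty}Y_{t_k+u}(f)=\pi(f)W_j\quad\mbox{a.s.\ on }\{\tau_j=\infty\}.
$$
\end{proposition}

\pf Put $f_k=K_{t_k,t_k+u}f$. By \eqref{Kbasic}, $\pi(f_k)\to\pi(f)$, and after scaling $f$ we may assume $\|f_k\|_\infty\le1$. We work on $\{\tau_j=\infty\}$. By \eqref{rep3},
$$
Y_{t_k+u}(f)-Y_{t_k}(f_k)=I_{t_k+u}(F)-I_{t_k}(F),\qquad F_s=\sum_{i\ge j}1_{(t_i,t_i+u]}(s)K_{s,t_i+u}f .
$$
This tends to zero a.s., because $F$ is bounded and so $I_t(F)$ converges.

Take $c_k\to\pi(f)$ from Proposition \ref{adi}(c), and put $D_{i,k}=K_{t_i,t_k}f_k-c_kh_i$. Define $F^k_s=K_{s,t_{i+1}}D_{i+1,k}$ for $t_i<s\le t_{i+1}\le t_k$, and $F_s^k=0$ for $s>t_k$. By \eqref{rep3} with $r=t_j$,
$$
Y_{t_k}(f_k)=c_k\big[\gamma_{t_j}m(h_j)+I_{t_k}(\bar h)\big]+\gamma_{t_j}m(D_{j,k})+I_\infty(F^k).
$$
The first term on the right tends to $\pi(f)W_j$. The second tends to zero, since $\sum_km(|D_{j,k}|)\le Cm(U)$. By Proposition \ref{adi}(c) and \eqref{KU},
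$$
\sum_k(F^k)^2\le\Big(\sum_k|F^k|\Big)^2\le C\Theta .
$$
So $\sum_k\P_\mu I_\infty(F^k)^2\le C\Lambda_j(\Theta)<\infty$, and the third term tends to zero a.s.
\qed

\subsection{Continuous times}

We pass to continuous time with a one-sided estimate for excessive functions. It requires no Feller property.

\begin{proposition}\label{cont}
Almost surely on $\{\tau_j=\infty\}$, $Y_t\to W_j\pi$ weakly as $t\to\infty$.
\end{proposition}

\pf We work on $\{\tau_j=\infty\}$. Let $O\subset E$ be open and $q\in\mathbb N$, and put
$$
f(x)=\widetilde\Pi_xe^{-q\sigma_O},\qquad\sigma_O=\inf\{t>0:\xi_t\in O\}.
$$
By right continuity of $\xi$, the function $f$ is Borel, $1_O\le f\le1$, and $\lim_{q\to\infty}f\le1_{\overline O}$. By the Markov property, $e^{-qt}Q_tf\uparrow f$ as $t\downarrow0$. With $p=q+\lambda_0$, it follows that $K_{s,t}f\le e^{p(t-s)}f$, and that $K_{s,t}f\to f$ pointwise as $t\downarrow s$.

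Let $\delta$ be the reciprocal of a positive integer. Define $F_s=e^{-p(s-i\delta)}f$ for $i\delta<s\le(i+1)\delta$. We claim that for $t_j\le i\delta\le r\le t\le(i+1)\delta$, almost surely,
\begin{equation}\label{super}
e^{-p(t-i\delta)}Y_t(f)\le e^{-p(r-i\delta)}Y_r(f)+I_t(F)-I_r(F).
\end{equation}
To see this, take a partition of $[r,t]$. On each subinterval $(r',t']$, apply \eqref{rep3}, bound $K_{r',t'}f$ by $e^{p(t'-r')}f$ in the term involving $Y_{r'}$, and multiply by $e^{-p(t'-i\delta)}$. Summing gives \eqref{super} with $F_s$ replaced by $e^{-p(t'-i\delta)}K_{s,t'}f$ on $(r',t']$. As the mesh tends to zero, these integrands converge to $F$ boundedly and pointwise. By Lemma \ref{var} the stochastic integrals converge in $L^2$, which proves the claim.

Almost surely, \eqref{super} holds for all rational $r,t$ at once. Moreover $I_t(F)$ converges, and $Y_{i\delta}(f)\to\pi(f)W_j$ by Proposition \ref{disc}. Taking $r=i\delta$ gives
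$$
\limsup_{t\to\infty}Y_t(O)\le e^{p\delta}\pi(f)W_j ,
$$
first along the rationals, and then without restriction because $Y$ is weakly right continuous and $O$ is open. Letting $\delta\to0$ and then $q\to\infty$, we obtain
\begin{equation}\label{open}
\limsup_{t\to\infty}Y_t(O)\le\pi(\overline O)W_j\quad\mbox{a.s.}
\end{equation}
For $O=E$ we have $f=1$, and \eqref{super} with $t=(i+1)\delta$ gives $\liminf_rY_r(1)\ge e^{-p\delta}W_j$. Hence $Y_t(1)\to W_j$ a.s.

Let $\mathcal U$ be a countable base of $E$ that is closed under finite unions. Applying \eqref{open} to the sets $E\setminus\overline A$ shows that, a.s., $\liminf_tY_t(\overline A)\ge\pi(A)W_j$ for all $A\in\mathcal U$. Each open set $O$ is an increasing union of sets $A\in\mathcal U$ with $\overline A\subset O$. So a.s.\ $\liminf_tY_t(O)\ge\pi(O)W_j$ for all open $O$, and the portmanteau theorem applies.
\qed

\section{Seneta--Heyde norming}

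\noindent\textbf{Proof of Theorem \ref{main}:}
(i) Let $\mu$ satisfy \eqref{init}. By Proposition \ref{cont} and \eqref{gamma2}, a.s.\ on $\{\tau_j=\infty\}$ we have $W=e^{\lambda_0t_j}W_j<\infty$ and $\gamma_t\phi_0X_t\to W\pi$ weakly. Since $\P_\mu(\tau_j<\infty)\to0$, the finiteness of $W$ and the weak convergence hold almost surely. If $f$ is as in (i), then $f/\phi_0$ is bounded and $\pi$-a.e.\ continuous, so (i) follows. In the same way, Proposition \ref{disc} gives, for each bounded Borel $f$,
\begin{equation}\label{lattice}
\gamma_{t_k}\la\phi_0f,X_{t_k}\ra\to\pi(f)W,\qquad\P_\mu\mbox{-a.s.}
\end{equation}

(ii) Considering $\{\tau_j=\infty\}$ and its complement separately, we see that
$$
\big|(e^{-\lambda_0t_j}W)\wedge1-W_j\big|\le W_j^2+2\cdot1_{\{\tau_j<\infty\}} .
$$
So \eqref{Wj} gives (ii) along the sequence $t_j$. Both $\P_\mu(W\wedge e^{\lambda_0t})$ and $L(t):=e^{\lambda_0t}\gamma_t$ are non-decreasing in $t$, and $L(t+\ell)/L(t)\to1$. Thus (ii) holds as $t\to\infty$. Since $\mu_0$ was arbitrary, (i) and (ii) are proved on all of $\mathcal M_e$, and in particular for every $\delta_x$.

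(iii) By (i) and (ii), for $\theta>0$ and $x\in E$,
$$
\Phi_\theta(x):=-\log\P_{\delta_x}e^{-\theta W}=\lim_{t\to\infty}V_t(\theta\gamma_t\phi_0)(x)\in(0,\infty).
$$
We need a dominating function for this limit. Suppose $U(x)<\infty$ and $c>0$. Apply \eqref{mean}, Proposition \ref{adi}(a) and Lemma \ref{var} with $j=j_0$ and initial measure $c\delta_x$. Since $\gamma_{t_k}\le C\gamma_{t_{j_0+k}}$, we get
\begin{align*}
1-e^{-cV_{t_k}(\theta\gamma_{t_k}\phi_0)(x)}
&\le\P_{c\delta_x}(\tau_{j_0}<\infty)+\theta\gamma_{t_k}\P_{c\delta_x}[\la\phi_0,X_{t_k}\ra;\tau_{j_0}=\infty]\\
&\le C(1+\theta)\,c\,\phi_0(x)U(x)^2 .
\end{align*}
Dividing by $c$ and letting $c\to0$ gives $V_{t_k}(\theta\gamma_{t_k}\phi_0)\le C(1+\theta)\phi_0U^2$. By dominated convergence, $\P_\mu e^{-\theta W}=e^{-\la\Phi_\theta,\mu\ra}$ for all $\mu$ satisfying \eqref{init}.

From now on let $\mu=\mu_0$. By Lemma \ref{weight}(c), $X_t$ satisfies \eqref{init} a.s. The Markov property and \eqref{gamma2} therefore give
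\begin{equation}\label{condW}
\P_\mu(e^{-\theta W}\mid\mathcal G_t)=\exp\{-\la\Phi_{\theta e^{-\lambda_0t}},X_t\ra\}.
\end{equation}
Put $w=\lim_{\theta\to\infty}\Phi_\theta>0$. Letting $\theta\to\infty$, we get
\begin{equation}\label{condw}
\P_\mu(W=0\mid\mathcal G_t)=e^{-\la w,X_t\ra},\qquad\P_\mu(W=0)=e^{-\la w,\mu\ra}.
\end{equation}
Taking $\mu_0=\delta_x$ shows that $V_t\Phi_{\theta e^{-\lambda_0t}}=\Phi_\theta$ and $V_tw=w$.

Let $u$ be any fixed point with $\nu(u)>0$. By \eqref{lattice} with $\mu=\mu_0=\delta_x$ and $f=1\wedge(u/\phi_0)$, we have $\la u,X_{t_k}\ra\to\infty$ a.s.\ on $\{W>0\}$. Hence
$$
e^{-u(x)}=\lim_k\P_{\delta_x}e^{-\la u,X_{t_k}\ra}\le\P_{\delta_x}(W=0)=e^{-w(x)} .
$$
So $w$ is the smallest such fixed point.

Suppose that $W$ is $\P_\mu$-a.s.\ constant, and put $g_t=\Phi_{e^{-\lambda_0t}}$. By \eqref{condW}, $\la g_t,X_t\ra$ is a.s.\ a finite constant, so $\la T_tg_t,\mu\ra=\la V_tg_t,\mu\ra<\infty$. Equation \eqref{cum} extends to $g_t$ by monotone convergence, and $V_{t-s}g_t=g_s$. It follows that $\mu T_s[\chi(\cdot,g_s)]=0$ for a.e.\ $s>0$. But $\chi(\cdot,g_s)>0$ on the set $A=\{\beta+n(\cdot,(0,\infty))>0\}$, and $\widehat\mu Q_s(A)\to\pi(A)>0$. This is a contradiction.

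(iv) The extra hypothesis implies $\sup_x\chi(x,y)/y\to0$ as $y\downarrow0$. Choose $c>0$ such that $\chi(x,y)\le\lambda_0y$ for all $x$ and all $y\le ce^{\lambda_0}\|\phi_0\|_\infty$. If $0\le f\le c\phi_0$, then $V_sf\le ce^{\lambda_0}\phi_0$ for $s\le1$. As in \cite[Lemma 4.4]{RSZ}, we rewrite \eqref{cum} to get
$$
V_1f=e^{-\lambda_0}T_1f+\int_0^1e^{-\lambda_0s}T_s\big[\lambda_0V_{1-s}f-\chi(\cdot,V_{1-s}f)\big]\d s\ge e^{-\lambda_0}T_1f .
$$
With $g=c\wedge(w/\phi_0)$ this gives $w\ge V_1(\phi_0g)\ge\phi_0Q_1g$, and so $g\ge Q_1g$. Hence $g\ge\lim_kQ_kg=\pi(g)>0$, that is, $w\ge\pi(g)\phi_0$. By \eqref{condw} and martingale convergence, a.s.\ on $\{W=0\}$ we have $\la w,X_t\ra\to0$ along the rationals. By right continuity, $\la\phi_0,X_t\ra\to0$ on this event. The reverse inclusion is clear.
\qed

\noindent\textbf{Proof of Theorem \ref{KS}:}
By \eqref{gamma} and \eqref{gamma2}, $e^{\lambda_0t}\gamma_t$ increases to
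$$
l_0=a_0^{-1}\exp\Big\{\int_{a_0}^\infty\frac{\lambda_0-\lambda(a)}{a\,\lambda(a)}\,\d a\Big\}\in(0,\infty].
$$
Theorem \ref{main} gives $M_\infty=W/l_0$, $\P_\mu(W>0)>0$ and $\P_\mu W=l_0\la\phi_0,\mu\ra$. So each of (1)--(4) is equivalent to $l_0<\infty$.
\qed

\section{Sharpness of the exponential rate}

In this section we prove Theorem \ref{sharp}. Branching will take place at two sites $o_0$ and $o_1$, to which deeper and deeper traps are attached in turn. At suitable times nearly all the mass sits in one trap. The total mass then reflects the past of $o_0$ and of $o_1$ alternately.

\subsection{Construction}

Let $E_0=\{o_0,o_1\}$, $E_k=E_0\cup\{1,\dots,k\}$ and $E=\bigcup_kE_k$. Put $o(k)=o_0$ for even $k$ and $o(k)=o_1$ for odd $k$. The chain $\xi$ jumps between $o_0$ and $o_1$ at rate $1$, from $o(k)$ to $k$ at rate $p_k$, and from $k$ to $o(k)$ at rate $q_k$. Let $\xi^{(k)}$ be the chain on $E_k$ obtained by suppressing the jumps out of $E_k$.

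The parameters are chosen inductively, starting from $q_0=1$ and $s_0=u_0=0$. At step $k\ge1$, the finite irreducible chain $\xi^{(k-1)}$ is already defined. If it is killed at rate $2^{-k-1}$ while in $E_0$, then from any state it survives to time $t$ with probability at most $A_ke^{-c_kt}$, for some $A_k\ge1$ and $c_k\in(0,1]$. Put
$$
B_k=2A_k/c_k,\qquad q_k=\min\{q_{k-1},2^{-k}B_k^{-2}\}.
$$
Then $q_k\le c_k/2$. As $\rho$ is subexponential, there is $s_k\ge s_{k-1}+1$ such that
\begin{equation}\label{sk}
2(1-e^{-2}q_k/2)^{\lfloor t\rfloor}\le\rho(t),\qquad t\ge s_k .
\end{equation}
Finally, take $p_k>0$ so small that, with $u_k=p_k^{-1/2}$,
\begin{gather}
u_k\ge u_{k-1}+1,\qquad A_ke^{-c_ku_k/2}\le2^{-k}p_k,\qquad(4+2B_k)p_k\le4^{-k},\label{P1}\\
p_k(s_k+1/q_k)\le2^{-k}\rho(s_k),\label{P2}\\
u_ip_k\le2^{-k}p_ie^{-q_iu_i},\qquad1\le i<k .\label{P3}
\end{gather}
All total jump rates are at most $2$. The chain is reversible for the probability measure $\pi$ with $\pi(o_1)=\pi(o_0)$ and $\pi(k)=\pi(o_0)p_k/q_k$. Take
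$$
\alpha\equiv1,\qquad\beta\equiv0,\qquad n(x,\cdot)=1_{E_0}(x)\sum_{k\ge1}2^{-k}\theta_k^{-1}\delta_{\theta_k},\qquad\theta_k=2^ke^{u_k}.
$$
Then $\int\theta\,n(x,\d\theta)\le1$. Assumption \ref{A1} holds with $\lambda_0=1$, $\phi_0\equiv1$ and $\nu=\pi$, and $Q_t$ is the semigroup of $\xi$. Let $L_t$ be the time spent by $\xi$ in $E_0$ up to $t$.

\begin{lemma}\label{trap}
For $x\in E_{k-1}$ and $t\le u_k$,
$$
e^{q_kt}\,\Pi_x\big[e^{-2^{-k-1}L_t};\xi_t\ne k\big]\le A_ke^{-c_kt/2}+3\cdot2^{-k}p_k .
$$
Moreover $\Pi_x\exp\{-2^{-k-1}L_{u_k}\}\le4^{-k}$.
\end{lemma}

\pf We drop the index $k$ from $A,B,c,p,q,u$. Kill $\xi$ at rate $2^{-k-1}$ in $E_0$, and also when it leaves $E_k$. Let $e^{-qt}y(t)$ and $e^{-qt}z(t)$ be the probabilities that at time $t$ it is alive in $E_{k-1}$ and alive at $k$, respectively. Put $\bar y=\int_0^uy(s)\d s$. Decomposing at the last jump between $E_{k-1}$ and $k$, we get for $t\le u$ that $z(t)\le p\bar y$ and
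$$
y(t)\le Ae^{-ct/2}+\int_0^tqz(s)Ae^{-c(t-s)/2}\d s\le Ae^{-ct/2}+qBp\bar y .
$$
Integrating, and using $pu\le1$ and $qB\le1/2$, gives $\bar y\le2B$. So $z(t)\le2Bp$ and $y(t)\le Ae^{-ct/2}+2^{1-k}p$. By \eqref{P3}, the probability that $\xi$ leaves $E_k$ before time $u$ is at most $u\sum_{i>k}p_i\le2^{-k}pe^{-qu}$. Adding this contribution and using \eqref{P1} proves both claims.
\qed

Put $Z_t=e^{-t}X_t$ and $J_i=\int_0^\infty Z_s(o_i)\,\d s$ for $i=0,1$.

\begin{lemma}\label{osc}
For every $x\in E$, $\P_{\delta_x}$-a.s., $J_0$ and $J_1$ are finite, and $p_k^{-1}e^{q_ku_k}Z_{u_k}(E)$ tends to $J_0$ along even $k$ and to $J_1$ along odd $k$.
\end{lemma}

\pf Consider $k$ so large that $x\in E_{k-1}$. Apply Lemma \ref{trunc} with the constant level $a=\theta_k/2$, for which $\kappa_a\ge2^{-k}1_{E_0}$. Let $\Omega_k=\{\tau>u_k\}$. The expected number of large jumps up to $u_k$ is at most $2e^{u_k}/\theta_k=2^{1-k}$, so a.s.\ $\Omega_k$ occurs for all large $k$. For $f\ge0$ and $t\le u_k$,
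\begin{equation}\label{Zmean}
\P_{\delta_x}[Z_t(f);\Omega_k]\le\Pi_x\big[e^{-2^{-k}L_t}f(\xi_t)\big].
\end{equation}
By \eqref{Zmean} for $k+1$ and Lemma \ref{trap},
$$
\P_{\delta_x}\Big[\int_{u_k}^{u_{k+1}}Z_s(E_0)\d s;\Omega_{k+1}\Big]\le\Pi_x\int_{u_k}^\infty e^{-2^{-k-1}L_s}\d L_s\le2^{k+1}4^{-k}.
$$
This is summable, so $J_0+J_1<\infty$ a.s.

There is no branching at the site $k$. Its mass therefore satisfies $Z_t(k)=\int_0^t[p_kZ_s(o(k))-q_kZ_s(k)]\d s$, that is, $Z_t(k)=p_k\int_0^te^{-q_k(t-s)}Z_s(o(k))\d s$. Hence
\begin{align*}
\Delta_k&:=p_k^{-1}e^{q_ku_k}Z_{u_k}(E)-\int_0^{u_k}Z_s(o(k))\,\d s\\
&=p_k^{-1}e^{q_ku_k}Z_{u_k}(E\setminus\{k\})+\int_0^{u_k}(e^{q_ks}-1)Z_s(o(k))\,\d s\ \ge0 .
\end{align*}
Using \eqref{Zmean}, Lemma \ref{trap}, \eqref{P1} and $e^y-1\le(y\wedge1)e^y$, we obtain
$$
\P_{\delta_x}[\Delta_k;\Omega_k]\le4\cdot2^{-k}+\int_0^\infty q_ks\,A_ke^{-c_ks/2}\d s+3\cdot2^{-k}p_ku_k\le8\cdot2^{-k}.
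$$
So $\Delta_k\to0$ a.s.
\qed

\subsection{Non-existence of a norming}

\noindent\textbf{Proof of Theorem \ref{sharp}:}
(i) From any state, $\xi^{(k)}$ can reach $o_0$ in at most two jumps, and it is at $o_0$ at time $1$ with probability at least $e^{-2}q_k/2$. Its invariant law is $\pi(\cdot\mid E_k)$. By Doeblin's bound and \eqref{sk}, its law at time $t\ge s_k$ is within $\rho(t)$ of $\pi(\cdot\mid E_k)$. Couple $\xi$ and $\xi^{(k)}$ until $\xi$ leaves $E_k$. For $x\in E_k$ and $s_k\le t\le s_{k+1}$, \eqref{P2} gives
$$
\|\delta_xQ_t-\pi\|\le\rho(t)+2\sum_{i>k}p_i(t+1/q_i)\le3\rho(t).
$$

(ii) Suppose that $\gamma_t^*X_t(E)$ converges in distribution to a finite limit under every $\P_{\delta_x}$. By right continuity, $J_i>0$ a.s.\ under $\P_{\delta_{o_i}}$. So Lemma \ref{osc} and tightness show that the sequence $\gamma^*_{u_k}p_ke^{(1-q_k)u_k}$ is bounded. Let $b_0$ be a limit point along even $k$, and $b_1$ a limit point along odd $k$. Under each $\P_{\delta_x}$, the limit law is both that of $b_0J_0$ and that of $b_1J_1$. It suffices to show that $b_0=0$.

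The function $g_t(x)=-\log\P_{\delta_x}\exp\{-e^{-t}b_iJ_i\}$ does not depend on $i$. Write $\P=\P_{\delta_{o_0}}$. By the Markov and branching properties, for $i=0,1$,
$$
e^{-g_0(o_0)}=\P\Big[e^{-b_i\int_0^tZ_s(o_i)\d s}\,e^{-\la g_t,X_t\ra}\Big].
$$
Consequently $\P e^{-\la g_t,X_t\ra}\ge e^{-g_0(o_0)}>0$ and $\P[D_te^{-\la g_t,X_t\ra}]=0$, where
$$
D_t=t^{-1}\Big(e^{-b_1\int_0^tZ_s(o_1)\d s}-e^{-b_0\int_0^tZ_s(o_0)\d s}\Big).
$$
As $t\downarrow0$, $D_t\to b_0$ a.s. Also $|D_t|\le(b_0+b_1)\,t^{-1}\int_0^tZ_s(E)\d s$, and this bound converges in $L^1$ by Scheff\'e's lemma. So $D_t\to b_0$ in $L^1$. Therefore
$$
b_0e^{-g_0(o_0)}\le\P\big[(b_0-D_t)e^{-\la g_t,X_t\ra}\big]\le\P|D_t-b_0|\to0 ,
$$
and $b_0=0$.
\qed

\section{Concluding remarks}

Under Assumption \ref{A1}, exponential ergodicity of $Q_t$ from each point guarantees a Seneta--Heyde norming, and no prescribed subexponential rate does. The norming has a simple meaning: a population of size $N$ grows at the rate $\lambda(N)$ that is left when jumps larger than $N$ are ignored.

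Theorem \ref{sharp} is a statement about classes of processes. An individual process with slower ergodicity may still have a norming, and we do not characterize when this happens. We have also kept the local branching mechanism and the boundedness of $\phi_0$ from \cite{RSZ}; the latter enters in \eqref{bsum}. Non-local branching, unbounded $\phi_0$, and null recurrent or transient $Q_t$ are not treated here.

\end{document}
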